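\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\U}{\mathrm{U}(2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}
\title{The Converse of Hulanicki's Theorem Fails on a Motion Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
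\maketitle

\begin{small}
\section*{Abstract}
On a Lie group of polynomial growth, every Schwartz function of a sub-Laplacian has a Schwartz convolution kernel. Martini, Ricci and Tolomeo proved the converse, for continuous multipliers, on all non-compact solvable groups of polynomial growth. We show that the converse does not extend to all non-compact groups of polynomial growth, even for elliptic operators: there are a left-invariant Laplacian $\Lc$ on $\C^2\rtimes\U$, with spectrum $[0,\infty)$, and a continuous compactly supported multiplier $m$ which is not differentiable, such that the kernel of $m(\Lc)$ is a Schwartz function.
\end{small}

\section{Introduction}

Let $\Delta$ be the positive Laplacian on $\R^n$. The convolution kernel of $m(\Delta)$ has Fourier transform $m(|\xi|^2)$. Hence, for continuous $m$, this kernel is a Schwartz function exactly when $m$ is a Schwartz function on $[0,\infty)$.

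Now let $G$ be a connected Lie group of polynomial growth, and let $\Lc=-\sum_jX_j^2$, where the left-invariant vector fields $X_j$ generate the Lie algebra. We call $\Lc$ a sub-Laplacian, and a Laplacian if the $X_j$ form a basis. In the latter case $\Lc$ is the Laplace--Beltrami operator of a left-invariant Riemannian metric. Write $\Kc_\Lc(m)$ for the convolution kernel of $m(\Lc)$. The Euclidean case suggests two questions:
\begin{itemize}
\item if $m$ is a Schwartz function, does $\Kc_\Lc(m)$ belong to $\Sc(G)$?
\item if $m$ is continuous and $\Kc_\Lc(m)\in\Sc(G)$, is $m$ a Schwartz function on $[0,\infty)$?
\end{itemize}

The first question always has a positive answer. This is the theorem of A.~Hulanicki~\cite{Hul}; see~\cite{Ale,Mar} for the general case. The second one is statement~(A) of A.~Martini, F.~Ricci and L.~Tolomeo~\cite{MRT}. It is a question about non-compact groups, since it requires the spectrum to be the whole half-line. In~\cite[Theorem 1.2 and Corollary 1.3]{MRT} it is proved for every sub-Laplacian on a group which has $\R$ or the plane motion group as a quotient, hence on every non-compact solvable group of polynomial growth. To our knowledge, the remaining non-compact groups have not been dealt with since.

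The same problem has been studied for commuting families of operators. M.~Calzi~\cite{CalI,CalII} says that a family has property $(S)$ if every bounded multiplier with a Schwartz kernel agrees with a Schwartz function almost everywhere for the spectral measure. He proves this property for many families consisting of a sub-Laplacian and central derivatives on a $2$-step group. He also shows that it may fail for several operators, or for one operator of higher order. For the systems attached to Gelfand pairs there are many positive results, due to F.~Astengo, B.~Di Blasio, V.~Fischer, F.~Ricci and O.~Yakimova~\cite{ADR1,FRY}. One of them~\cite{ADR2} concerns the very group considered below.

\smallskip

We prove that the second question has a negative answer (Theorem~\ref{thm:main}): \emph{there are a Laplacian $\Lc$ on $G=\C^2\rtimes\U$, a number $\lambda_0>0$ and an odd integer $\nu\ge3$ such that, for every smooth $\chi$ supported close enough to $\lambda_0$, the multiplier}
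\[
m(\lambda)=\chi(\lambda)\sqrt[\nu]{\lambda-\lambda_0}
\]
\emph{has a Schwartz kernel.} Thus statement~(A) and property $(S)$ both fail for one elliptic operator of order two whose spectrum is $[0,\infty)$.

The Fourier transform along $\C^2$ turns $\Lc$ into a family of operators on $\U$, whose eigenvalues depend only on $t=|\xi|$. On the plane motion group, the proof in~\cite{MRT} recovers $m$ by inverting the lowest eigenvalue as a function of $t$. We construct $\Lc$ so that the lowest eigenvalue has an inflection with horizontal tangent, at a level which it takes only once and which no other eigenvalue reaches.

Sections~\ref{sec:lower} and~\ref{sec:crit} concern an auxiliary operator $M_t$ with a circular symmetry. We bound its low eigenvalues for every $t$ and restrict the position of their critical points. In Section~\ref{sec:aniso} we break the symmetry and show that the lowest eigenvalue is then not monotone. This resembles the Little--Parks effect for magnetic Laplacians (cf.~\cite{FP}). In Section~\ref{sec:S} we deform the operator and show that a horizontal inflection must appear on the way. The coefficients of $\Lc$ therefore come from a continuity argument and are not given explicitly. The numerical steps are finite computations with rational numbers, and we display their intermediate values.

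\section{Definitions and Notation}

From now on $G=\C^2\rtimes\U$, with product $(x,g)(x',g')=(x+gx',gg')$. The space $\Sc(G)$ consists of the smooth functions all of whose derivatives decay rapidly in $x$.

Let $\xi\cdot x$ be the real scalar product of $\C^2$. The Fourier transform in $x$ turns the left-invariant vector field associated with $(v,U)\in\C^2\oplus\mathfrak u(2)$ into the operator $i(g^{-1}\xi)\cdot v+U$ on $L^2(\U)$. After a left translation on $\U$ we may assume that $\xi=te_1$ with $t\ge0$. We call $\pi_t$ the corresponding unitary representation of $G$.

On $\U$ we use the coordinates $z=g^{-1}e_1\in S^3$ and $\delta=\det g^{-1}\in S^1$, with normalized measures. Put
\[
\tau=t^2,\qquad s=|z_1|^2,\qquad w=z_1^2\bar z_2,\qquad \zeta=\bar z_1z_2 .
\]
The complexification of $\mathfrak{su}(2)$ is spanned by
\[
E=z_2\partial_{z_1}-\bar z_1\partial_{\bar z_2},\qquad F=E^*=z_1\partial_{z_2}-\bar z_2\partial_{\bar z_1},\qquad J=\tfrac12[F,E].
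\]
Thus $Jz_1=z_1/2$ and $Jz_2=-z_2/2$. Let $h\in i\mathfrak u(2)$ be given by $hz_1=z_1$, $hz_2=2z_2$, $h\delta=3\delta$. Define
\[
P=E+tz_1,\qquad X=\tfrac12(P+P^*),\qquad Y=\tfrac1{2i}(P-P^*).
\]
Then $iX,iY,iJ,ih$ are the images under $d\pi_t$ of four fixed elements of the Lie algebra of $G$. These form a basis together with any real basis of $\C^2$. Since $Fz_1=E\bar z_1=0$,
\begin{equation}\label{eq:comm}
[h,P]=P,\qquad [P^*,P]=2J,\qquad [J,P]=-P+\tfrac32tz_1,\qquad [P,tz_1]=tz_2 .
\end{equation}

For $a,b\in\Z$ write $[a,b]=z_1^az_2^b$, where a negative exponent stands for a power of the conjugate. If $p$ is a polynomial, then $[a,b]p(s)$ is an eigenfunction of $J$ and $h$ with eigenvalues $(a-b)/2$ and $a+2b$. These functions are orthogonal for distinct $(a,b)$, and
\begin{equation}\label{eq:beta}
\int_{S^3}|[a,b]|^2s^l=\frac{(|a|+l)!\,|b|!}{(|a|+|b|+l+1)!}.
\end{equation}
If $p$ is the orthogonal polynomial of degree $l$ for the weight $s^{|a|}(1-s)^{|b|}$, then $[a,b]p(s)$ is a spherical harmonic of degree $2j=|a|+|b|+2l$. On it, the operator $A=\frac12(EF+FE)$ equals $j(j+1)-J^2$. Notice that $EF=A-J$ and $FE=A+J$ are positive.

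\begin{definition}
Let $\Hc$ be the kernel of $h$ in $L^2(\U)$. We denote by $M_t$ the restriction to $\Hc$ of
\[
X^2+Y^2=\tfrac12(P^*P+PP^*)=A+tB+\tau s,\qquad B=\bar z_1E+z_1F,
\]
and by $\vartheta(t)$ its lowest eigenvalue.
\end{definition}

We have $\Hc=\bigoplus_{\sigma\in\Z}\delta^{-\sigma}\Hc_\sigma$, where $\Hc_\sigma=\{u\in L^2(S^3):hu=3\sigma u\}$. The operator $M_t$ preserves the summands and commutes with $\delta$, so we omit the factor $\delta^{-\sigma}$.

All the operators whose eigenvalues we consider are, up to terms of lower order, sub-Laplacians on $\U$ or their restrictions to invariant subspaces. They have compact resolvent and smooth eigenfunctions~\cite{Hor}. Their simple eigenvalues and the corresponding projectors are analytic in the coefficients, as long as the form domain does not change~\cite[Chapter VII]{Kato}.

\section{Lower Bounds}\label{sec:lower}

Take a smooth $u\in\Hc_\sigma$. Write $u=\sum_{k\in\Z}u_k$, where $u_k$ is $[\sigma+2k,\sigma-k]$ times a function of $s$, so that $Ju_k=\frac32ku_k$. Put
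\[
c_k=t\Re\ip{Eu_{k+1}}{z_1u_k}=t\Re\ip{Fu_k}{\bar z_1u_{k+1}},
\]
\[
Q(u)=\tfrac12\ip{(A+\tau s)u_0}{u_0}+\sum_{k\ge1}\ip{(A+\tau s)u_k}{u_k}+2\sum_{k\ge0}c_k .
\]
The involution $u^\vee(z)=u(-\bar z)$ exchanges $P$ with $-P^*$ and changes the signs of $\sigma$ and $k$. Hence
\[
\ip{M_tu}u=Q(u)+Q(u^\vee).
\]
The next lemma bounds $Q$ from below by a form which is diagonal in $k$. Let $\Pi$ be the orthogonal projector of $L^2(S^3)$ onto $\ker F$.

\begin{lemma}\label{lem:chain}
Let $(p_k,q_k,p'_k,q'_k)_{k\ge0}$ be a bounded sequence of quadruples of non-negative numbers, with $p'_kq'_k\le1$ and $\sqrt{p_kq_k}+\sqrt{p'_kq'_k}\ge1$. Then
\[
Q(u)=\tfrac12\ip{N_0u_0}{u_0}+\sum_{k\ge1}\ip{N_ku_k}{u_k}+\sum_{k\ge0}R_k,
\]
where $R_k\ge q'_k\tau\norm{\Pi z_1u_k}^2$ and
\begin{align*}
N_0&=(1-2p_0)A+(1-2q_0')\tau s,\\
N_k&=(1-p_k-p'_{k-1})(A-J)+\tfrac32k(1-2p'_{k-1})+(1-q_{k-1}-q'_k)\tau s\qquad(k\ge1).
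\end{align*}
If $\sqrt{p_kq_k}+\sqrt{p'_kq'_k}=1$, then
\[
R_k=\norm{\sqrt{p_k}Fu_k+\sqrt{q_k}\,t\bar z_1u_{k+1}}^2+\norm{\sqrt{p'_k}Eu_{k+1}+\sqrt{q'_k}\,tz_1u_k}^2.
\]
\end{lemma}

\begin{proof}
Define $R_k=2c_k+p_k\norm{Fu_k}^2+q_k\tau\norm{z_1u_{k+1}}^2+p'_k\norm{Eu_{k+1}}^2+q'_k\tau\norm{z_1u_k}^2$. Both identities follow by expansion. For the inequality, decrease $p_k$ until the last identity applies, and use $\Pi E=0$.
\end{proof}

We use three choices of parameters. In each of them the quadruples with $k\ge3$ are $(1,1,0,0)$, so that $N_k=\frac32k$ for $k\ge4$.
\[
\begin{array}{c|c|c|c}
&\mathrm I&\mathrm{II}&\mathrm{III}\\\hline
k=0&(0.34,\,1,\,0.29,\,0.6)&(0.44,\,0.95,\,0.25,\,0.5)&(0.392,\,0.8,\,0.3872,\,0.5)\\
k=1&(0.71,\,1.41,\,0,\,0)&(0.75,\,1.07,\,0.24,\,0.05)&(0.546,\,1.068,\,0.28,\,0.2)\\
k=2&(1,\,1,\,0,\,0)&(0.76,\,1.32,\,0,\,0)&(0.72,\,1.39,\,0,\,0)\\\hline
N_0&0.32A-0.2\tau s&0.12A&0.216A\\
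N_1&0.63&0.75&0.0668(A-J)+0.3384\\
N_2&3-0.41\tau s&1.56-0.07\tau s&1.32-0.068\tau s\\
N_3&4.5&4.5-0.32\tau s&4.5-0.39\tau s
\end{array}
\]
Let $\Lambda_0=1$, $\Lambda_1=2s-1$, $\Lambda_2=6s^2-6s+1,\dots$ be the Legendre polynomials on $[0,1]$, so that $\norm{\Lambda_l}^2=1/(2l+1)$.

\begin{proposition}\label{prop:gap}
The following hold:
\begin{enumerate}
\item if $t\le3.4$, then $\ip{M_tu}u\ge0.63\norm u^2$ for every smooth $u\in\Hc$ orthogonal to the constants;
\item if $t=1.3$, then $\ip{M_tu}u\ge0.72\norm u^2$ for every smooth $u\in\Hc_0$ orthogonal to $\Lambda_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf1.} We may assume that $u\in\Hc_\sigma$. Then $u_0$ is a sum of eigenfunctions $u_{0,j}$ of $A$ with eigenvalues $j(j+1)$, where $j\ge\max(1,|\sigma|)$ is an integer.

The terms $R_0$ of $u$ and $u^\vee$ add up to at least $\frac13q'_0\tau\norm{u_{0,1}}^2$. Indeed, for $\sigma=0$ the component of $z_1u_0$ along $z_1\in\ker F$ has squared norm
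\begin{equation}\label{eq:coker}
\tfrac12|\ip{u_0}{\Lambda_0+\Lambda_1}|^2 ,
\end{equation}
which here equals $\frac16\norm{u_{0,1}}^2$; the same holds for $u^\vee$. For $\sigma=-1$, the component of $z_1u_0$ along $\bar z_2\in\ker F$ has squared norm $2|\ip{u_0}{\bar z_1\bar z_2}|^2=\frac13\norm{u_{0,1}}^2$. For $\sigma=1$ use $u^\vee$.

For $\tau\le4$ use choice I and $s\le1$. The coefficient of $\norm{u_{0,1}}^2$ is at least $0.64$. That of $\norm{u_{0,j}}^2$, $j\ge2$, is at least $1.12$, and $N_k\ge0.63$ for $k\ge1$. For $4\le\tau\le11.56$ use choice II. The corresponding bounds are $0.24+\tau/6$, $0.72$ and $0.75$.

{\bf2.} Use choice II. Now $u_{0,1}=0$, and by~\eqref{eq:coker} the constant component of $u_0$ has coefficient at least $\tau/2=0.845$.
\end{proof}

\begin{proposition}\label{prop:samples}
We have $M_t\ge\mu$ on $\Hc_0$ for
\[
(t,\mu)=(1.5,\,0.46),\quad(1.8,\,0.495),\quad(2.2,\,0.605),\quad(2.5,\,0.66),\quad(3.1,\,0.66).
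\]
\end{proposition}

\begin{proof}
It suffices to show that $Q_\mu(u)=Q(u)-\mu\big(\frac12\norm{u_0}^2+\sum_{k\ge1}\norm{u_k}^2\big)\ge0$. Use choice III. Then $N_k\ge0.66$ for $k\ge2$, and
\[
R_0=0.8\norm{0.7Fu_0+t\bar z_1u_1}^2+0.5\norm{0.88Eu_1+tz_1u_0}^2 .
\]
Expand in orthogonal polynomials:
\[
u_0=\sum_l(2l+1)a_l\Lambda_l,\qquad u_1=w\,\big(b_1+b_2(5s-3)+\cdots\big).
\]
Here $\norm w^2=\norm{w(5s-3)}^2=\frac1{12}$, and $A-J$ takes the values $0,5,12,\dots$ on the terms of $u_1$. Thus $N_0,N_1\ge\mu$ on all the terms other than those with coefficients $a_0,\dots,a_3,b_1,b_2$.

We bound $R_0$ and $R_1$ by Bessel's inequality.
\begin{itemize}
\item The functions $\bar\zeta$ and $\bar\zeta(2s-1)$ have squared norms $\frac16$ and $\frac1{30}$. Along them, $Fu_0$ has coefficients $-6a_1,-30a_2$, and $\bar z_1u_1$ has coefficients $\frac12b_1,\frac12b_1+b_2$.
\item The functions $z_1$, $z_1(3s-2)$, $z_1(10s^2-12s+3)$ have squared norms $\frac12,\frac14,\frac16$. Along them, $Eu_1$ has coefficients $0,-b_1,-2b_2$, and $z_1u_0$ has coefficients $a_0+a_1$, $2(a_1+a_2)$, $3(a_2+a_3)$.
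\item The function $z_1w\in\ker F$ has squared norm $\frac1{20}$. Along it, $z_1u_1$ has coefficient $b_1+\frac13b_2$.
\end{itemize}
Therefore
\begin{align*}
12Q_\mu(u)\ge{}&6\sum_{l=0}^3(2l+1)\big(0.216\,l(l+1)-\mu\big)|a_l|^2+(0.3384-\mu)|b_1|^2+(0.6724-\mu)|b_2|^2\\
&+0.4|8.4a_1-tb_1|^2+0.08|42a_2-tb_1-2tb_2|^2+3\tau|a_0+a_1|^2\\
&+6|0.44b_1-ta_1-ta_2|^2+|1.76b_2-3ta_2-3ta_3|^2+\tfrac\tau{75}|3b_1+b_2|^2 .
\end{align*}
In the variables $(a_0,a_3,b_2,a_2,b_1,a_1)$ the right-hand side has the matrix
\[
{\small\begin{pmatrix}
3\tau-6\mu&0&0&0&0&3\tau\\
0&108.864+9\tau-42\mu&-5.28t&9\tau&0&0\\
0&-5.28t&3.77+\frac\tau3-\mu&-12t&0.2\tau&0\\
0&9\tau&-12t&180+15\tau-30\mu&-6t&6\tau\\
0&0&0.2\tau&-6t&1.5+0.6\tau-\mu&-6t\\
3\tau&0&0&6\tau&-6t&36+9\tau-18\mu
\end{pmatrix}.}
\]
Gaussian elimination in this order gives the following pivots, rounded to the digits shown.
\[
\begin{array}{c|cccccc}
t=1.5&3.99&109.79&3.489&117.81&1.932&0.08\\
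t=1.8&6.75&117.23&3.585&103.27&2.313&0.21\\
t=2.2&10.89&127.01&3.716&84.29&2.904&0.15\\
t=2.5&14.79&137.39&3.925&76.80&3.523&0.75\\
t=3.1&24.87&167.63&4.715&84.37&5.262&1.07
\end{array}
\]
They are all positive, so the five matrices are positive definite.
\end{proof}

\section{Critical Points}\label{sec:crit}

The preceding bounds cover a bounded range of $t$. For large $t$ we use commutator identities which hold at the critical points of an eigenvalue. Identities of this kind are familiar from the study of the Montgomery operator (cf.~\cite{Hel}).

For pairs of functions define $\big((f,g)\,|\,(f',g')\big)=\frac12\Re(\ip f{f'}+\ip g{g'})$, with associated norm $|\cdot|$. For a smooth unit vector $u\in\Hc_\sigma$ put
\[
Du=(Pu,P^*u),\qquad\lambda=|Du|^2=\ip{M_tu}u,\qquad V=\ip{su}u,\qquad S=\ip{s(1-s)u}u .
\]
Let $f_2=(\zeta u,-\bar\zeta u)$, so that $|f_2|^2=S$. Since $\overline{Fu}=-E\bar u$ and $E\bar\zeta=1-2s$,
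\begin{equation}\label{eq:f2}
(Du\,|\,f_2)=\tfrac12\Re\int\bar\zeta\,E|u|^2=V-\tfrac12 .
\end{equation}
Hence $(V-\frac12)^2\le\lambda S\le\lambda V(1-V)$. In particular,
\begin{equation}\label{eq:V}
\lambda\le0.58\quad\Longrightarrow\quad V\le0.81 .
\end{equation}

\begin{lemma}\label{lem:virial}
Let $u\in\Hc_\sigma$ be a unit vector with $M_tu=\lambda u$ and $\ip{(\partial_tM_t)u}u=0$. If $t\ge3.4$, then $\lambda>0.58$.
\end{lemma}

\begin{proof}
Put $j_0=\ip{Ju}u$, $u'=(J-j_0)u$ and $\rho=\norm{u'}^2$. By~\eqref{eq:comm}, $|j_0|\le\lambda$. Define
\[
f_0=(z_1u,\bar z_1u),\quad f_1=(z_1u',-\bar z_1u'),\quad f_3=(Pu',-P^*u'),\quad f_4=(\zeta u',\bar\zeta u').
\]
The hypothesis says that $\ip{Bu}u=-2tV$. Equivalently, $\Re\ip{Pu}{z_1u}=(Du\,|\,f_0)=0$.

{\bf1.} Pair the identity for $[J,P]u$ with $z_1u$, and that for $[P^*,P]u$ with $u'$. Since $P^*$ commutes with $z_1$, we get
\[
(Du\,|\,f_1)=-(f_3\,|\,f_0)=\tfrac34tV,\qquad(Du\,|\,f_3)=\rho .
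\]
The two summands of $B$ shift $J$ by $\pm\frac32$, so that
\[
|f_3|^2=\ip{M_tu'}{u'}=\lambda\rho+\tfrac12\ip{[J,[M_t,J]]u}u=\lambda\rho-\tfrac98t\ip{Bu}u=\lambda\rho+\tfrac94\tau V .
\]
The Cauchy--Schwarz inequality for $Du$ and $f_3+\frac34tf_0$ gives
\begin{equation}\label{eq:rho}
\rho^2\le\lambda^2\rho+\tfrac{27}{16}\lambda\tau V .
\end{equation}

{\bf2.} On $S^3$ we have $\frac13h=(2s-\frac43)J+\bar\zeta E+\zeta F$, as one checks on the coordinate functions. Hence
\[
\sigma u=(2s-\tfrac43)Ju+\bar\zeta Pu+\zeta P^*u-2t(\Re w)u .
\]
Put $\omega=\Re\ip{(\Re w)u}{u'}$ and $d=\ip{su}{u'}\in\R$. Pairing with $u'$, which is orthogonal to $u$, gives
\[
2(Du\,|\,f_4)=2t\omega-2\ip{su'}{u'}+\tfrac43\rho-2j_0d .
\]
Moreover $|f_1|^2=\ip{su'}{u'}$, $|f_4|^2\le\rho/4$, $(f_1\,|\,f_2)=\omega$, and $(f_1\,|\,f_4)=(f_2\,|\,f_4)=0$.

For $\beta>0$, insert $f=\frac{2\beta}tf_1-\beta f_2-\frac{2\beta^2}\tau f_4$ into $\lambda\ge2(Du\,|\,f)-|f|^2$ and use~\eqref{eq:f2}. The terms in $\omega$ and in $\ip{su'}{u'}$ cancel, and we obtain
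\[
\lambda\ge\beta(1+V)-\beta^2\Big(S+\frac{8\rho}{3\tau}+\frac{\beta^2\rho}{\tau^2}-\frac{4j_0d}\tau\Big).
\]
With $y=\norm{(s-V)u}$ we have $S=V(1-V)-y^2$ and $|d|\le y\sqrt\rho$. Taking the worst value of $y$,
\begin{equation}\label{eq:lam}
\lambda\ge\beta(1+V)-\beta^2V(1-V)-\beta^2\rho\Big(\frac8{3\tau}+\frac{\beta^2+4\lambda^2}{\tau^2}\Big).
\end{equation}

{\bf3.} Assume that $\lambda\le0.58$. By~\eqref{eq:rho}, $\rho\le0.1682+\sqrt{0.0283+0.97875\,\tau V}$. This bound divided by $\tau$ decreases in $\tau$, so that in~\eqref{eq:lam} it suffices to consider $\tau=11.56$. There the bound is at most $1.13+3V$, because $\sqrt r\le(r+3.61)/3.8$ for $r\ge0$. With $\beta=0.9$ we get
\[
\lambda\ge0.9+0.09V+0.81V^2-0.2(1.13+3V)=0.674-0.51V+0.81V^2>0.59,
\]
which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:large}
If $t\ge2.5$, then $\vartheta(t)>0.58$.
\end{proposition}

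\begin{proof}
We first show that $\vartheta(t)\to\infty$. By~\eqref{eq:comm}, the elements corresponding to $iX$ and $iY$ generate the Lie algebra of $\C^2\rtimes\mathrm{SU}(2)$. Let $d(x)$ be their control distance from $x\in\C^2$ to the identity, so that $d(x)\to0$ as $x\to0$. A normalized ground state $u$ of $M_t$ satisfies $\norm{e^{itz\cdot x}u-u}\le d(x)\sqrt{\vartheta(t)}$. The mean of $e^{itz\cdot x}$ over $|x|\le r$ tends to $0$ as $t\to\infty$, uniformly in $z$. Hence $\liminf\sqrt{\vartheta(t)}\ge1/\max_{|x|\le r}d(x)$ for every $r>0$.

Next, $\vartheta(2.5)\ge0.63$ by Propositions~\ref{prop:gap} and~\ref{prop:samples}. If the statement failed, $\vartheta$ would have a local minimum at some $t>2.5$, with $\vartheta(t)\le0.58$. A normalized ground state $u\in\Hc_\sigma$ at this point satisfies the hypotheses of Lemma~\ref{lem:virial}, so that $t<3.4$. By Proposition~\ref{prop:gap}, $\sigma=0$. Choose $t'\in\{2.5,3.1\}$ with $|t'-t|\le0.3$. By~\eqref{eq:V},
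\[
\ip{M_{t'}u}u=\vartheta(t)+V(t'-t)^2\le0.6529,
\]
which contradicts Proposition~\ref{prop:samples}.
\end{proof}

The following result provides a level which critical values cannot cross when $ct^2$ is added to $M_t$. For $c>0$ define
\[
\ell(c)=\min\big(0.58+(2.03)^2c,\ 0.625\big).
\]

\begin{proposition}\label{prop:barrier}
If $c,t>0$ and $\vartheta(t)+ct^2=\ell(c)$, then $\vartheta$ is analytic near $t$ and $\vartheta'(t)+2ct\ne0$.
\end{proposition}

\begin{proof}
If $t\ge2.03$, the assumption gives $\vartheta(t)\le0.58$. Hence $t<2.5$ in any case. By Proposition~\ref{prop:gap}, the eigenvalue $\vartheta(t)$ is simple and its normalized eigenfunction $u$ lies in $\Hc_0$. Assume that $\vartheta'(t)=-2ct$. Then, for every $t'$,
\begin{equation}\label{eq:parabola}
\ip{M_{t'}u}u=\vartheta(t)-2ct(t'-t)+V(t'-t)^2 .
\end{equation}
In each case we choose $t'\ge t$ so as to contradict Proposition~\ref{prop:samples}.

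{\bf1.} If $2.2\le t<2.5$, take $t'=2.5$. Then~\eqref{eq:parabola} is at most $0.6529$ by~\eqref{eq:V}. If $2.03\le t\le2.2$, take $t'=2.2$. Then~\eqref{eq:parabola} is less than $0.604$.

{\bf2.} Let $t\le2.03$. The Rayleigh quotients of $1$ and of $a-5\Lambda_1-\Lambda_2-7(w-\bar w)$ are, respectively,
\[
e_\infty(t)=\frac{t^2}2,\qquad e_a(t)=\frac{180.7-156.8t+(3a^2-10a+59)t^2}{6a^2+100.2}.
\]
Choose $a$ and $t'$ from the table below. On each interval $\vartheta\le e_a<0.58$, as one checks at the endpoints. Hence $\vartheta(t)+ct^2<0.58+(2.03)^2c$, so that $\ell(c)=0.625$ and $c=(0.625-\vartheta(t))/t^2$. Therefore~\eqref{eq:parabola} is at most
\[
\Psi(t)=0.625-\big(0.625-e_a(t)\big)\Big(\frac{2t'}t-1\Big)+0.81(t'-t)^2 .
\]
On the first interval $\Psi$ increases. On the others it is convex, being an affine function plus positive multiples of $1/t$ and $t^2$. Its rounded values at the endpoints are as follows.
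\[
\begin{array}{c|ccccc}
\text{interval}&(0,\,0.92]&[0.92,\,1.27]&[1.27,\,1.47]&[1.47,\,1.75]&[1.75,\,2.03]\\\hline
a&\infty&5&3&2.4&2.4\\
t'&1.5&1.5&1.5&1.8&2.2\\
\Psi&-\infty,\ 0.441&0.456,\ 0.454&0.452,\ 0.456&0.487,\ 0.487&0.589,\ 0.593
\end{array}
\]
They lie below the corresponding bounds $0.46$, $0.495$, $0.605$ of Proposition~\ref{prop:samples}.
\end{proof}

\section{Anisotropic Operators}\label{sec:aniso}

\begin{definition}
For $0\le\varepsilon\le\frac12$ and $c\ge0$, let $\vartheta_{\varepsilon,c}(t)$ be the lowest eigenvalue on $L^2(\U)$ of
\[
L_{\varepsilon,c}(t)=\frac{X^2}{1-\varepsilon}+\frac{Y^2}{1+\varepsilon}+(0.6+5c)h^2+ct^2 .
\]
\end{definition}

This operator is the image under $d\pi_t$ of a sub-Laplacian on $G$, since $t^2$ is the image of the positive Laplacian of $\C^2$. It preserves each space $\delta^{-\sigma}L^2(S^3)$. We write $u^{(n)}$ for the component of $u$ on which $h=n$.

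\begin{lemma}\label{lem:compare}
The following hold:
\begin{enumerate}
\item $\ip{L_{\varepsilon,c}(t)u}u\ge\ip{M_tu^{(0)}}{u^{(0)}}+(0.6+5c)\norm{hu}^2+ct^2\norm u^2$;
\item if $c>0$, the form of $L_{\varepsilon,c}(t)$ on the orthogonal complement of the constants is bounded from below by $\ell_2(c)=\min(0.63,\,0.58+11c,\,0.6+5c)$, which is larger than $\ell(c)$;
\item if $\vartheta_{\varepsilon,c}(t)<0.6$ and $0\le\varepsilon'<\varepsilon$, then $\vartheta_{\varepsilon',c}(t)\le\vartheta_{\varepsilon,c}(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator
\[
\frac{X^2}{1-\varepsilon}+\frac{Y^2}{1+\varepsilon}=\frac{P^*P+PP^*+\varepsilon(P^2+P^{*2})}{2(1-\varepsilon^2)}
\]
is positive and preserves the parity of $h$. On the part where $h$ is even, its form is
\begin{equation}\label{eq:squares}
\frac12\sum_{n=0,2,4,\dots}\Big(\norm{Pu^{(n)}}^2+\norm{P^*u^{(-n)}}^2+\frac{\norm{\varepsilon Pu^{(n)}+P^*u^{(n+2)}}^2+\norm{\varepsilon P^*u^{(-n)}+Pu^{(-n-2)}}^2}{1-\varepsilon^2}\Big).
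\end{equation}
Keeping the first two terms for $n=0$ gives~{\bf1}. Then~{\bf2} follows from Proposition~\ref{prop:gap} for $t\le3.4$, and from Proposition~\ref{prop:large} for $t\ge3.4$.

For~{\bf3}, let $u$ be a ground state of $L_{\varepsilon,c}(t)$, with eigenvalue $\lambda<0.6$. By~{\bf1}, $u^{(n)}=0$ for odd $n$. Put $\tilde u=\sum_n(\varepsilon'/\varepsilon)^{|n|/2}u^{(n)}$. Replacing $(\varepsilon,u)$ with $(\varepsilon',\tilde u)$ increases none of the terms of~\eqref{eq:squares}. It also increases none of the terms $\big((0.6+5c)n^2+ct^2-\lambda\big)\norm{u^{(n)}}^2$. Hence $\ip{(L_{\varepsilon',c}(t)-\lambda)\tilde u}{\tilde u}\le0$. Finally $\tilde u\ne0$, since $u^{(0)}\ne0$ by~{\bf1}.
\end{proof}

We now show that the lowest eigenvalue need not be monotone. The lower bound is obtained by a variant of Temple's inequality~\cite[Theorem XIII.5]{RS}.

\begin{proposition}\label{prop:dip}
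We have $\vartheta_{1/2,0}(1.5)<0.577<\vartheta_{1/2,0}(1.3)$.
\end{proposition}

\begin{proof}
On the spaces $\delta^{-\sigma}L^2(S^3)$ with $\sigma\ne0$ the operator is at least $0.6$, by Lemma~\ref{lem:compare} and Proposition~\ref{prop:gap}. So we work on $L^2(S^3)$, with
\[
H=\tfrac34L_{1/2,0}(t)=\tfrac12(P^*P+PP^*)+\tfrac14(P^2+P^{*2})+0.45h^2 .
\]
Define $v=10^{-3}\sum[a,b]\,g_{a,b}(s)$ by the table below and the rule $g_{-a,-b}=(-1)^{a+b}g_{a,b}$. All the other coefficients are zero. Thus $v^\vee=v$. The last two columns are used in step~{\bf2}.
\[
{\footnotesize\begin{array}{c|l|l|l|r}
(a,b)&g_{a,b}\ (t=1.5)&g_{a,b}\ (t=1.3)&r_{a,b}&\norm{[a,b]r_{a,b}}^2\\\hline
(0,0)&2290-1017s&2566-1054s&14.7-192.1s+568.8s^2&\\
&\quad{}-2636s^2+210s^3&\quad{}-2467s^2+64s^3&\quad{}-572.2s^3+174.9s^4&<20\\
(2,-1)&-2388-208s&-2362-306s&-7.4+9.2s-4.5s^2&<2\\
(4,-2)&-83&-118&37.9-67.6s&<2\\
(6,-3)&0&0&-16.5&<1\\\hline
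(0,1)&51-243s+453s^2&51-250s+353s^2&-7.6+107.1s-321.7s^2+256.1s^3&<8\\
(2,0)&397-714s+99s^2&343-653s+79s^2&-53.8+253.2s-368.0s^2+168.6s^3&<4\\
(4,-1)&116&84&-206.5+287.3s&<72\\
(6,-2)&0&0&-49.9&<11\\
(-2,2)&44-145s&106-138s&7.0-40.1s+48.2s^2&<1\\
(-4,3)&42&39&-36.4+65.9s&<1\\\hline
(0,2)&-16+91s-79s^2&-13+84s-56s^2&3.1-66.6s+192.2s^2-152.9s^3&<4\\
(2,1)&-48+102s&-33+82s&103.1-404.3s+351.1s^2&<23\\
(4,0)&-20+29s&-12+19s&40.9-102.7s+65.5s^2&<2\\
(6,-1)&0&0&10.8&<3\\
(-2,3)&-21&-20&134.8-314.0s+16.5s^2&<48\\
(-4,4)&0&0&12.7&<1
\end{array}}
\]

{\bf1.} Put $T_n=\norm{Pv^{(n)}}^2+\norm{P^*v^{(n+2)}}^2+\Re\ip{Pv^{(n)}}{P^*v^{(n+2)}}$. By symmetry,
\[
\ip{Hv}v=T_0+T_2+T_4+3.6\norm{v^{(2)}}^2+14.4\norm{v^{(4)}}^2 .
\]
Formula~\eqref{eq:beta} gives the following values, each within $5\cdot10^{-5}$.
\[
\begin{array}{c|ccc|ccc|cc}
t&T_0&T_2&T_4&\norm{v^{(0)}}^2&\norm{v^{(2)}}^2&\norm{v^{(4)}}^2&\ip{Hv}v&\norm v^2\\\hline
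1.5&1.23230&0.03750&0.00084&2.99533&0.008606&0.000086&1.30286&3.01271\\
1.3&1.51515&0.03621&0.00072&3.63120&0.007940&0.000086&1.58191&3.64725
\end{array}
\]
For $t=1.5$ the Rayleigh quotient is less than $0.4326$, and $\frac43\cdot0.4326<0.577$. This proves the first inequality.

{\bf2.} Let $t=1.3$, $\mu=0.4334$ and $r=(H-\mu)v=10^{-3}\sum[a,b]\,r_{a,b}(s)$. By the last table, $\ip rv>10^{-3}$. The first table lists the $r_{a,b}$ with $a+2b\in\{0,2,4\}$, up to the symmetry $r^\vee=r$ and with coefficients rounded to one decimal. The only other component with $n\ge0$ is $r^{(6)}=\frac14P^2v^{(4)}$, and $\norm{P^2v^{(4)}}^2<0.008$. Thus
\[
\norm{r^{(0)}}^2<4\cdot10^{-5},\qquad\norm{r^{(\pm2)}}^2<10^{-4},\qquad\norm{r^{(\pm4)}}^2<10^{-4},\qquad\norm{r^{(\pm6)}}^2<5\cdot10^{-4}.
\]
If $y$ is smooth and orthogonal to $\Lambda_1$, then Lemma~\ref{lem:compare} and~{\bf2} of Proposition~\ref{prop:gap} give
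\[
\ip{(H-\mu)y}y\ge\sum_nd_n\norm{y^{(n)}}^2,\qquad d_0=0.54-\mu,\quad d_n=0.45n^2-\mu\quad(n\ne0).
\]
All the $d_n$ are positive, and $\sum_n\norm{r^{(n)}}^2/d_n<7\cdot10^{-4}$. Since $\ip v{\Lambda_1}\ne0$, every smooth $u$ has the form $\gamma v+y$ with $\gamma\in\C$ and $y$ as above. Then
\[
\ip{(H-\mu)u}u=|\gamma|^2\ip rv+2\Re\ip{\gamma r}y+\ip{(H-\mu)y}y\ge|\gamma|^2\Big(\ip rv-\sum_n\frac{\norm{r^{(n)}}^2}{d_n}\Big)\ge0 .
\]
Hence $H\ge0.4334$, and $\frac43\cdot0.4334>0.577$.
\end{proof}

\section{Failure of Property $(S)$}\label{sec:S}

Let $c>0$. By Lemma~\ref{lem:compare}, wherever $\vartheta_{\varepsilon,c}(t)<\ell_2(c)$ this eigenvalue is simple, it is analytic in $(\varepsilon,c,t)$, and its eigenfunction belongs to $L^2(S^3)$. Moreover $\vartheta_{\varepsilon,c}(0)=0$ and $\vartheta_{\varepsilon,c}(t)\ge ct^2$ for every real $t$. Hence $\vartheta'_{\varepsilon,c}(t)>0$ for small $t>0$, locally uniformly in $(\varepsilon,c)$. By analytic continuation, $\vartheta_{\varepsilon,c}$ is not constant on any interval where it is less than $\ell_2(c)$. So its local minima below this level are strict.

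\begin{proposition}\label{prop:inflection}
There are $\varepsilon\in[0,\frac12]$, $c>0$, $t_*>0$ and $\lambda_*\le\ell(c)$ such that $t_*$ is the only solution of $\vartheta_{\varepsilon,c}(t)=\lambda_*$ in $[0,\infty)$, and $\vartheta'_{\varepsilon,c}(t_*)=0$.
\end{proposition}

\begin{proof}
Let $\kappa(\varepsilon,c)$ be the least value of $\vartheta_{\varepsilon,c}$ on the set of $t>0$ such that $\vartheta_{\varepsilon,c}(t)\le\ell(c)$ and $\vartheta'_{\varepsilon,c}(t)=0$. Put $\kappa=\infty$ if this set is empty. Locally in the parameters, these sets stay in a compact subset of $(0,\infty)$. Hence the least value is attained and $\kappa$ is lower semicontinuous. Assume that the statement is false.

{\bf1.} Whenever $\kappa<\infty$, it is the value of $\vartheta_{\varepsilon,c}$ at a local minimum $t>0$. Indeed, let $t_1$ be the first point where $\vartheta_{\varepsilon,c}=\kappa$. Then $\vartheta_{\varepsilon,c}\ge\kappa$ on $[t_1,\infty)$, since otherwise there would be a lower critical value. If $t_1$ were the only point at level $\kappa$, it would be critical and the statement would hold. Any later point at this level is a local minimum.

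Such a minimum is strict, so it persists under small changes of the parameters.

{\bf2.} By Proposition~\ref{prop:dip}, we may fix $c_0>0$ so small that $\vartheta_{1/2,c_0}(1.5)<0.577<\vartheta_{1/2,c_0}(1.3)$. Then $\kappa(\frac12,c_0)\le0.577$. Let $\varepsilon_0$ be the least $\varepsilon$ with $\kappa(\varepsilon,c_0)\le0.577$. If $\varepsilon_0>0$, the local minimum given by~{\bf1} persists for slightly smaller $\varepsilon$, and its value does not increase by~{\bf3} of Lemma~\ref{lem:compare}. Hence $\varepsilon_0=0$, and $\kappa(0,c_0)<\infty$.

{\bf3.} The operator $L_{0,c}(t)$ commutes with $h$. Therefore $\vartheta_{0,c}(t)=\vartheta(t)+ct^2$ wherever $\vartheta_{0,c}(t)<\ell_2(c)$. Near $0$ the function $\vartheta$ is analytic and non-negative, with $\vartheta(0)=0$, so that $\vartheta'(t)\ge0$ for small $t>0$. Since $\vartheta_{0,c}(t)\le\ell(c)$ forces $ct^2\le0.625$, we get $\kappa(0,c)=\infty$ for large $c$.

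Thus there is a largest $c\ge c_0$ with $\kappa(0,c)\le\ell(c)$. Equality is excluded by Proposition~\ref{prop:barrier}. Strict inequality would persist for slightly larger $c$ by~{\bf1}. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
There are a Laplacian $\Lc$ on $G=\C^2\rtimes\U$ with spectrum $[0,\infty)$, a number $\lambda_0>0$, a neighbourhood $W$ of $\lambda_0$ and an odd integer $\nu\ge3$ with the following property. For every $\chi\in C_c^\infty(W)$, the multiplier
\[
m(\lambda)=\chi(\lambda)\sqrt[\nu]{\lambda-\lambda_0}
\]
satisfies $\Kc_\Lc(m)\in\Sc(G)$. In particular, $\Lc$ satisfies neither statement~{\rm(A)} of~\cite{MRT} nor property $(S)$.
\end{theorem}

\begin{proof}
{\bf1.} We first pass to an elliptic operator. Take $\varepsilon,c,t_*,\lambda_*$ from Proposition~\ref{prop:inflection}. The function $\vartheta_{\varepsilon,c}-\lambda_*$ changes sign at $t_*$. So we may choose a compact interval $I\subset(0,\infty)$ around $t_*$ on which $\vartheta_{\varepsilon,c}<\ell_2(c)$, and on which $\vartheta'_{\varepsilon,c}>0$ except at $t_*$.

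For $\eta>0$ let $\theta_\eta(t)$ be the lowest eigenvalue of $L_{\varepsilon,c}(t)+\eta J^2$. Since the unperturbed eigenfunctions are smooth, $\theta_\eta$ decreases to $\vartheta_{\varepsilon,c}$ as $\eta\to0$. The convergence is locally uniform by Dini's theorem. The second eigenvalue is still at least $\ell_2(c)$, so $\theta_\eta$ is analytic near $I$ for small $\eta$. The functions $\theta_\eta(t)-(2+c)t^2$ are concave, being infima of concave quadratic polynomials. Hence the derivatives also converge uniformly on $I$.

Let $\gamma_\eta$ be the minimum of $\theta_\eta'(t)/(2t)$ on $I$, attained at $t_\eta$. Then $\gamma_\eta\to0$ and $t_\eta\to t_*$. Fix a small $\eta$, with $|\gamma_\eta|<c/2$, and let $\Lc$ be the left-invariant operator given by the expression
\[
d\pi_t(\Lc)=\frac{X^2}{1-\varepsilon}+\frac{Y^2}{1+\varepsilon}+(0.6+5c)h^2+\eta J^2+(c-\gamma_\eta)t^2 .
\]
It is minus the sum of the squares of a basis of the Lie algebra, that is, a Laplacian. The lowest eigenvalue of $d\pi_t(\Lc)$ is $\theta(t)=\theta_\eta(t)-\gamma_\eta t^2$. This function is analytic, non-constant and non-decreasing on $I$, and $\theta'(t_\eta)=0$. Put $\lambda_0=\theta(t_\eta)$. Then
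\begin{equation}\label{eq:flat}
\theta(t)-\lambda_0=(t-t_\eta)^\nu b(t)\qquad(t\in I),
\end{equation}
where $\nu\ge3$ is odd and $b$ is analytic and positive.

Outside the interior of $I$, the function $\vartheta_{\varepsilon,c}$ stays away from $\lambda_*$, and $\theta(t)\ge ct^2/2$. The other eigenvalues of $d\pi_t(\Lc)$ are at least $\max(\ell_2(c)-|\gamma_\eta|t^2,\,ct^2/2)$. Hence, if $\eta$ is small enough, there is a neighbourhood $W$ of $\lambda_0$ which meets the spectrum of $d\pi_t(\Lc)$ only for $t$ in the interior of $I$, and then only in the simple eigenvalue $\theta(t)$.

{\bf2.} For $t\in I$ choose normalized eigenfunctions $\phi_t\in L^2(S^3)$ for $\theta(t)$, depending smoothly on $t$. By elliptic regularity, $\phi_t(z)$ is smooth in $(t,z)$. After the Fourier transform in $x$, the operator $m(\Lc)$ acts on the fibre over $\xi$ as $m(\theta(|\xi|))$ times the projector onto
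\[
u_\xi(g)=\phi_{|\xi|}\big(g^{-1}\xi/|\xi|\big),
\]
and as $0$ if $|\xi|\notin I$. Therefore
\[
\Kc_\Lc(m)(x,g)=\frac1{(2\pi)^4}\int_{\C^2}e^{i\xi\cdot x}\,m(\theta(|\xi|))\,u_\xi(g)\,\overline{u_\xi(e)}\,d\xi .
\]
By~\eqref{eq:flat}, $m(\theta(t))=\chi(\theta(t))\,(t-t_\eta)\,b(t)^{1/\nu}$ is smooth and supported in the interior of $I$. So the amplitude in the integral belongs to $C^\infty_c(\C^2\times\U)$, and $\Kc_\Lc(m)\in\Sc(G)$.

{\bf3.} The continuous function $\theta$ has range $[0,\infty)$, so this half-line is the spectrum of $\Lc$. Two continuous functions which agree almost everywhere for the spectral measure therefore agree on $[0,\infty)$. If $\chi(\lambda_0)\ne0$, then $m$ is continuous and not differentiable at $\lambda_0$. Hence it does not agree almost everywhere with any Schwartz function.
\end{proof}

\begin{remark}
The universal covering group of $G$ has $\R$ as a quotient. By~\cite[Theorem 1.2]{MRT}, the lift of $\Lc$ to this group satisfies statement~(A). Thus, even among non-compact groups, the validity of~(A) is not determined by the Lie algebra and the operator.
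\end{remark}

\end{document}
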